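\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{New Ulrich Schur Bundles on Two-Step Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The conjectured classification of Ulrich Schur bundles on flag varieties, due to Coskun, Costa, Huizenga, Mir\'o-Roig and Woolf, is disproved. We construct a two-parameter family of counterexamples from Bott's theorem and binary expansions. A counting argument shows that the conjecture does hold on $F(k,n-1;n)$ when $n-k$ is even.
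\end{abstract}

{\footnotesize
\noindent\textit{2020 Mathematics Subject Classification.} 14J60, 14M15, 13C14, 05B45.\\
\textit{Key words and phrases.} Ulrich bundle, flag variety, Schur functor, Bott's theorem, tiling, Chow form.\par}

\section{Introduction}

The \textit{two-step flag variety} $F(k_1,k_2;n)$ parametrizes chains of subspaces $W_1\subset W_2\subset\CC^n$ with $\dim W_i=k_i$, where $0<k_1<k_2<n$. We embed it by its smallest ample line bundle $\cO(1)$, the product of the two Pl\"ucker bundles. Its irreducible homogeneous vector bundles are the \textit{Schur bundles} $E_\lambda$. They are indexed by integer vectors $\lambda$, as we recall in \eqref{eq:schur}.

A nonzero vector bundle $E$ on a smooth embedded projective variety $X$ of dimension $N$ is an \textit{Ulrich bundle} if the twists $E(-1),\dots,E(-N)$ have no cohomology. Such a bundle has a linear free resolution, and it expresses a power of the Chow form of $X$ as a determinant \cite{ESW}. Costa and Mir\'o-Roig \cite{CM} found all Ulrich Schur bundles on Grassmannians. Coskun, Costa, Huizenga, Mir\'o-Roig and Woolf \cite{CCHMW} proved that flag varieties with three or more steps have none. They also found all of them on
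\[
F(1,n-1;n),\quad F(2,n-1;n),\quad F(2,n-2;n),\quad F(k,k+1;n),\quad F(k,k+2;n).
\]
Their classification would be complete if the following were true.

\begin{conjecture}[{\cite[Conjecture 1.2]{CCHMW}}]\label{conj}
If $k_1\ge 3$ and $k_2-k_1\ge 3$, then no Schur bundle on $F(k_1,k_2;n)$ is Ulrich with respect to $\cO(1)$.
\end{conjecture}

Our purpose is to disprove this conjecture. It remains false when $3$ is replaced by any larger constant.

\begin{theorem}\label{thm:main}
Let $\beta\ge 2$ be a power of two, let $e\ge 3$ be odd, and put
\[
\alpha=\frac{\beta^e-\beta}{\beta+1}.
\]
Then the flag variety $F(\alpha,\alpha+\beta;\alpha+\beta+1)$, of dimension $\beta^e$, carries an Ulrich Schur bundle. Each pair $(\beta,e)$ with $\beta\ge 4$ gives a counterexample to Conjecture~\ref{conj}.
\end{theorem}

\noindent The bundles are explicit. The first counterexample in the family lives on $F(12,16;17)$ and has weight
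\begin{equation}\label{eq:first}
\lambda=(76,75,74,73,64,59,50,45,36,35,34,33\mid 33,33,27,27\mid 0).
\end{equation}
All our examples are on varieties of the form $F(k,n-1;n)$ with $n-k$ odd. For the other parity we prove that the conjecture is correct.

\begin{theorem}\label{thm:parity}
Let $1\le k\le n-2$ with $n-k$ even. Then $F(k,n-1;n)$ carries an Ulrich Schur bundle if and only if $k\le 2$.
\end{theorem}

\noindent Together with the lists in \cite{CCHMW} for $k\le 2$, this determines all Ulrich Schur bundles on these varieties.

We start from the reduction in \cite[\S 3]{CCHMW}, which turns the Ulrich property into a problem about integers. On $F(k,n-1;n)$ that problem asks for finite sets $U,B\subset\ZZ$ such that $U$, $-B$ and $2U+B$ tile an interval. We take for $B$ a set of numbers with restricted binary digits, of the kind that appears in de Bruijn's number systems \cite{dB}. The key observation is that iterating $Q\mapsto B+2Q$, starting from $Q=-B$, gives an increasing chain of sets that reaches an interval. Every second layer of the chain goes into $U$.

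The closest earlier work is that of Coskun and Jaskowiak \cite{CJ}, who proved Conjecture~\ref{conj} for $k_2-k_1=3$. When $k_2=n-1$, Theorem~\ref{thm:parity} extends their result to every odd value of $k_2-k_1$. The case $\beta=2$ of Theorem~\ref{thm:main} and the case $n-k=2$ of Theorem~\ref{thm:parity} are covered by the classification in \cite{CCHMW}. For other groups the known results in higher Picard rank are negative. Fang and Nakayama \cite{FN} showed that isotropic flag varieties of Picard rank at least two have no irreducible homogeneous Ulrich bundle for the smallest ample class. Nakayama \cite{Nak} showed the same for certain exceptional groups.

Here is the plan of the paper. In \S\ref{sec:tiling}, we recall Bott's theorem and derive the tiling problem; see Proposition~\ref{prop:dictionary}. In \S\ref{sec:pairs}, we construct tilings and find the parity obstruction; see Propositions~\ref{prop:construction} and~\ref{prop:even}. In \S\ref{sec:bundles}, we deduce the two theorems and check the weight \eqref{eq:first} directly. We finish with the consequence for Chow forms and with the cases that remain open.

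\section{The Ulrich condition is a tiling condition}\label{sec:tiling}

\subsection{Schur bundles and Bott's theorem}

We work over $\CC$. Let $X=F(k_1,k_2;n)$, and write
\[
\alpha=k_1,\qquad \beta=k_2-k_1,\qquad \gamma=n-k_2 .
\]
The dimension of $X$ is $N=\alpha\beta+\beta\gamma+\alpha\gamma$. Let $T_1\subset T_2\subset T_3=\CC^n\otimes\cO_X$ be the tautological flag. Consider a vector $\lambda=(\lambda^1\mid\lambda^2\mid\lambda^3)\in\ZZ^n$ whose three blocks are weakly decreasing, of lengths $\alpha,\beta,\gamma$. Its Schur bundle is
\begin{equation}\label{eq:schur}
E_\lambda=S_{\lambda^1}(T_1^*)\otimes S_{\lambda^2}\big((T_2/T_1)^*\big)\otimes S_{\lambda^3}\big((T_3/T_2)^*\big).
\end{equation}
We have $\cO(1)=\det T_1^*\otimes\det T_2^*$. So twisting by $\cO(1)$ adds $2$ to each entry of $\lambda^1$, adds $1$ to each entry of $\lambda^2$, and leaves $\lambda^3$ unchanged. Put $\rho=(n-1,\dots,1,0)$.

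\begin{fact}[Bott's theorem; see {\cite[Chapter 4]{Wey}}]\label{fact:bott}
All cohomology groups of $E_\lambda$ vanish if and only if two entries of $\lambda+\rho$ are equal. If $\lambda+\rho$ is strictly decreasing, then $H^0(X,E_\lambda)=S_\lambda((\CC^n)^*)$.
\end{fact}

Write
\[
\lambda+\rho=(x_1,\dots,x_\alpha\mid y_1,\dots,y_\beta\mid z_1,\dots,z_\gamma).
\]
Each block is strictly decreasing. Conversely, any three sets of integers of sizes $\alpha,\beta,\gamma$ occur as the blocks of $\lambda+\rho$ for exactly one $\lambda$. The next criterion is from \cite[\S 3]{CCHMW}, and we include its short proof.

\begin{lemma}\label{lem:times}
The bundle $E_\lambda$ is Ulrich if and only if the $N$ numbers
\begin{equation}\label{eq:times}
x_i-y_j,\qquad y_j-z_l,\qquad \tfrac12(x_i-z_l)
\end{equation}
are $1,2,\dots,N$ in some order.
\end{lemma}

\begin{proof}
For the twist $E_\lambda(-t)$, the vector $\lambda+\rho$ is replaced by $(x_i-2t\mid y_j-t\mid z_l)$. Entries in the same block are distinct. Two entries in different blocks agree precisely when $t$ is the corresponding number in \eqref{eq:times}. By Fact~\ref{fact:bott}, the bundle is therefore Ulrich if and only if each of $1,\dots,N$ occurs in the list \eqref{eq:times}. That list has exactly $N$ terms.
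\end{proof}

\subsection{Tiling pairs}

From now on $\gamma=1$, so that $N=\alpha+\beta+\alpha\beta$. An \textit{interval} is a finite set of consecutive integers.

\begin{definition}\label{def:pair}
Let $U,B\subset\ZZ$ be sets of sizes $\alpha,\beta\ge1$. We call $(U,B)$ a \textup{tiling pair of size $(\alpha,\beta)$} if the $N$ integers
\begin{equation}\label{eq:pair}
u\quad(u\in U),\qquad -b\quad(b\in B),\qquad 2u+b\quad(u\in U,\ b\in B)
\end{equation}
are pairwise distinct and form an interval.
\end{definition}

For $h\in\ZZ$, replacing $(U,B)$ by $(U+h,B-h)$ adds $h$ to every number in \eqref{eq:pair}. We call this operation a \textit{translation}. It preserves tiling pairs.

\begin{prop}\label{prop:dictionary}
The variety $F(\alpha,\alpha+\beta;\alpha+\beta+1)$ carries an Ulrich Schur bundle if and only if there is a tiling pair of size $(\alpha,\beta)$. If $(U,B)$ is such a pair, with interval $\{1-h,\dots,N-h\}$, then $E_\lambda$ is Ulrich for
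\begin{equation}\label{eq:weight}
\lambda+\rho=\big(\,2U+2h\ \big|\ h-B\ \big|\ 0\,\big),
\end{equation}
where each block is listed in decreasing order.
\end{prop}

\begin{proof}
For the vector \eqref{eq:weight}, the three kinds of numbers in \eqref{eq:times} are $2u+b+h$, $-b+h$ and $u+h$. They run once through $1,\dots,N$, so $E_\lambda$ is Ulrich by Lemma~\ref{lem:times}.

Conversely, let $E_\lambda$ be Ulrich. Put $u_i=\frac12(x_i-z_1)$ and $b_j=z_1-y_j$. These are integers by Lemma~\ref{lem:times}. Since $-b_j=y_j-z_1$ and $2u_i+b_j=x_i-y_j$, the lists \eqref{eq:pair} and \eqref{eq:times} coincide. Hence $(\{u_i\},\{b_j\})$ is a tiling pair.
\end{proof}

\section{Tiling pairs from binary expansions}\label{sec:pairs}

For sets of integers we write $A+A'=\{a+a' \mid a\in A,\ a'\in A'\}$ and $cA=\{ca \mid a\in A\}$.

\subsection{A chain of digit sets}

Fix an integer $m\ge1$ and an odd integer $e\ge3$, and let $\beta=2^m$. Define
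\begin{equation}\label{eq:B}
B=\Big\{\sum_{i=0}^{m-1}\varepsilon_i2^{ei}\ \Big|\ \varepsilon_i\in\{0,1\}\Big\},
\qquad w=\max B=\frac{2^{em}-1}{2^e-1}.
\end{equation}
The set $B$ has $\beta$ elements. Replacing each $\varepsilon_i$ by $1-\varepsilon_i$ shows that $-B=B-w$. Now put
\[
Q_1=-B,\qquad Q_{j+1}=B+2Q_j\quad(1\le j\le e-1).
\]

\begin{lemma}\label{lem:chain}
The sets $Q_j$ have the following properties.
\begin{enumerate}
\item[(i)] $|Q_j|=\beta^j$ for $1\le j\le e$.
\item[(ii)] $Q_e$ is an interval, with least element $-2^{e-1}w$.
\item[(iii)] For $1\le j\le e-1$, the map $(b,q)\mapsto b+2q$ is a bijection $B\times Q_j\to Q_{j+1}$.
\item[(iv)] $Q_1\subset Q_2\subset\dots\subset Q_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Starting from $Q_1=B-w$, induction gives
\[
Q_j=(B+2B+4B+\dots+2^{j-1}B)-2^{j-1}w .
\]
The set $2^rB$ consists of the nonnegative integers whose nonzero binary digits lie in the positions $r,e+r,\dots,(m-1)e+r$. As $r$ runs through $0,\dots,e-1$, these sets of positions partition $\{0,\dots,em-1\}$. For $j\le e$, the sum in parentheses therefore consists of all integers with arbitrary digits in $jm$ specified positions and zeros elsewhere. It has $2^{jm}$ elements, and for $j=e$ it equals $\{0,\dots,2^{em}-1\}$. This proves (i) and (ii).

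The map in (iii) is surjective by definition, and its source and target have the same size by (i).

For (iv), the identity $-b=b+2(-b)$ gives $Q_1\subset Q_2$. The operation $Q\mapsto B+2Q$ preserves inclusions, so the other inclusions follow by induction.
\end{proof}

\subsection{Alternating layers}

By Lemma~\ref{lem:chain}(iv), the interval $Q_e$ is the disjoint union of the \textit{layers}
\[
L_1=Q_1,\qquad L_j=Q_j\setminus Q_{j-1}\quad(2\le j\le e).
\]
Let $U$ be the union of the layers of even index:
\begin{equation}\label{eq:U}
U=L_2\cup L_4\cup\dots\cup L_{e-1}.
\end{equation}

\begin{prop}\label{prop:construction}
The sets \eqref{eq:U} and \eqref{eq:B} form a tiling pair $(U,B)$ with interval $Q_e$. Its size is $\big(\frac{\beta^e-\beta}{\beta+1},\,\beta\big)$.
\end{prop}

\begin{proof}
Let $2\le j\le e-1$. By Lemma~\ref{lem:chain}(iii), the map $(b,q)\mapsto b+2q$ sends $B\times Q_j$ bijectively to $Q_{j+1}$. It also sends the subset $B\times Q_{j-1}$ bijectively to $Q_j$. Passing to complements, it restricts to a bijection
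\[
B\times L_j\longrightarrow L_{j+1}.
\]
Apply this for $j=2,4,\dots,e-1$. We find that the numbers $2u+b$ run exactly once through $L_3\cup L_5\cup\dots\cup L_e$. The numbers $u$ run once through the layers of even index, and the numbers $-b$ run once through $L_1$. So the list \eqref{eq:pair} runs once through $Q_e$, which is an interval.

Counting elements gives $|U|+\beta+\beta|U|=\beta^e$, and this determines $|U|$.
\end{proof}

\begin{remark}
The parity of $e$ matters only in Proposition~\ref{prop:construction}. The top layer $L_e$ has to be covered by the numbers $2u+b$, and this happens when $e$ is odd.
\end{remark}

\subsection{A parity obstruction}

In this subsection $(U,B)$ denotes an arbitrary tiling pair.

\begin{prop}\label{prop:even}
If there is a tiling pair of size $(\alpha,\beta)$ with $\alpha\ge3$, then $\beta$ is even.
\end{prop}

\begin{proof}
After a translation we may assume that $0\in U$. Let $q$ be the largest power of two that divides every element of $U$. It exists because $U\neq\{0\}$, and it may equal $1$. Let $I$ be the interval formed by \eqref{eq:pair}. For $r\in\ZZ/2q\ZZ$, denote by $\mu_r$, $\nu_r$ and $d_r$ the numbers of elements of $U$, $B$ and $I$ in the class $r$.

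Every $2u$ is divisible by $2q$. Sorting the list \eqref{eq:pair} by residue class therefore gives
\begin{equation}\label{eq:count}
d_r=\mu_r+\nu_{-r}+\alpha\,\nu_r .
\end{equation}
Since $I$ is an interval, any two of the $d_r$ differ by at most $1$. By the choice of $q$, we have $\mu_r=0$ for $r\notin\{0,q\}$, while $\mu_0$ and $\mu_q$ are positive with sum $\alpha$. In particular $|\mu_0-\mu_q|\le\alpha-2$.

The classes $0$ and $q$ are the two fixed points of $r\mapsto-r$. For them, \eqref{eq:count} yields
\[
(\alpha+1)\,|\nu_0-\nu_q|\ \le\ |d_0-d_q|+|\mu_0-\mu_q|\ \le\ \alpha-1,
\]
so $\nu_0=\nu_q$. For any other class $r$, it yields
\[
(\alpha-1)\,|\nu_r-\nu_{-r}|\ =\ |d_r-d_{-r}|\ \le\ 1,
\]
so $\nu_r=\nu_{-r}$, because $\alpha\ge3$. Thus the terms of $\beta=\sum_r\nu_r$ fall into equal pairs, and $\beta$ is even.
\end{proof}

\section{The Ulrich bundles on $F(k,n-1;n)$}\label{sec:bundles}

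\subsection{Existence and nonexistence}

The results announced in the introduction now follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\beta=2^m$. Proposition~\ref{prop:construction} supplies a tiling pair $(U,B)$ of size $(\alpha,\beta)$. By Lemma~\ref{lem:chain}, its interval has $N=\beta^e$ elements and begins at $1-h$, where
\[
h=2^{e-1}w+1 .
\]
By Proposition~\ref{prop:dictionary}, the Schur bundle defined by \eqref{eq:weight} is Ulrich on $F(\alpha,\alpha+\beta;\alpha+\beta+1)$. If $\beta\ge4$, then $k_2-k_1=\beta\ge4$ and $k_1=\alpha\ge\beta(\beta-1)\ge12$. This contradicts Conjecture~\ref{conj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Here $\alpha=k$, and $\beta=n-1-k$ is odd. If $k\ge3$, there is no Ulrich Schur bundle, by Propositions~\ref{prop:dictionary} and~\ref{prop:even}.

Existence for $k\le2$ is known from \cite{CCHMW}, and we recall it in our notation. Take $B=\{1,\dots,\beta\}$. With $U=\{0\}$, the list \eqref{eq:pair} runs once through $\{-\beta,\dots,\beta\}$. Adjoining $-\beta-1$ to $U$ contributes the number $-\beta-1$ and the numbers $-2\beta-1,\dots,-\beta-2$. So there are tiling pairs of sizes $(1,\beta)$ and $(2,\beta)$.
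\end{proof}

\subsection{Explicit weights}

The first counterexample can be verified directly from Lemma~\ref{lem:times}.

\begin{example}\label{ex:first}
Let $\beta=4$ and $e=3$. Then $B=\{0,1,8,9\}$, $h=37$, and
\[
U=(B-2B)\setminus(-B)=\{-18,-17,-16,-15,-10,-7,-2,1,6,7,8,9\}.
\]
Formula \eqref{eq:weight} gives
\[
\lambda+\rho=(92,90,88,86,76,70,60,54,44,42,40,38\mid37,36,29,28\mid0),
\]
and subtracting $\rho=(16,\dots,1,0)$ gives \eqref{eq:first}. The numbers $y_j-z_1$ are $28,29,36,37$. The other numbers in \eqref{eq:times} are as follows.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$x_i$ & $\frac12(x_i-z_1)$ & $x_i-y_j$\\
\hline
$38,40,42,44$ & $19,20,21,22$ & $1,2,\dots,16$\\
$54$ & $27$ & $17,18,25,26$\\
$60$ & $30$ & $23,24,31,32$\\
$70$ & $35$ & $33,34,41,42$\\
$76$ & $38$ & $39,40,47,48$\\
$86,88,90,92$ & $43,44,45,46$ & $49,50,\dots,64$\\
\hline
\end{tabular}
\end{center}
Each integer from $1$ to $64=\dim F(12,16;17)$ appears exactly once.
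\end{example}

\begin{example}
For $e=3$ and any $m$, the set $B$ consists of the numbers with at most $m$ digits in base $8$, all equal to $0$ or $1$. In this case
\[
U=\{\,b-2b' \mid b,b'\in B,\ b\ne b'\,\}.
\]
We obtain Ulrich Schur bundles on $F(\beta^2-\beta,\beta^2;\beta^2+1)$, for instance on $F(56,64;65)$ and $F(240,256;257)$. Increasing $e$ gives infinitely many examples for each $\beta$. Thus $\beta=4$ and $e=5$ give a bundle on $F(204,208;209)$.
\end{example}

\begin{remark}
The variety $F(k,n-1;n)$ is isomorphic to $F(1,n-k;n)$, so both theorems apply there as well. Multiplying $\lambda+\rho$ by $d\ge1$ multiplies the numbers \eqref{eq:times} by $d$. Hence the varieties in Theorem~\ref{thm:main} carry Ulrich Schur bundles with respect to every $\cO(d)$; compare \cite[\S1]{CCHMW}.
\end{remark}

\subsection{Ranks and Chow forms}

\begin{fact}[{\cite[Theorem 0.3]{ESW}}]\label{fact:chow}
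Let $X$ be an embedded projective variety with an Ulrich bundle $E$ of rank $r$. Then the $r$-th power of the Chow form of $X$ is the determinant of a square matrix of size $h^0(E)=r\deg X$ whose entries are linear forms in Pl\"ucker coordinates.
\end{fact}

For a finite set $A\subset\ZZ$, let $\Delta(A)$ be the product of $a-a'$ over all pairs $a>a'$ in $A$. Put $s_k=0!\,1!\cdots(k-1)!$.

\begin{corollary}
Let $X$ be a flag variety as in Theorem~\ref{thm:main}, with $U$ and $B$ as in \eqref{eq:U} and \eqref{eq:B}. Set
\[
r=\frac{\Delta(2U)\,\Delta(B)}{s_\alpha\,s_\beta},
\qquad
M=\frac{2^\alpha\,(\beta^e)!\ \Delta(2U)\,\Delta(B)}{s_{\alpha+\beta+1}} .
\]
Then the $r$-th power of the Chow form of $X$ is the determinant of an $M\times M$ matrix of linear forms in Pl\"ucker coordinates.
\end{corollary}

\begin{proof}
Let $\lambda$ be given by \eqref{eq:weight}. Weyl's dimension formula, applied to each block, shows that $E_\lambda$ has rank $r$. The numbers \eqref{eq:times} are $1,\dots,\beta^e$. So $\lambda+\rho$ is strictly decreasing, and the differences between entries of different blocks have product $2^\alpha(\beta^e)!$. Fact~\ref{fact:bott} and Weyl's formula now give $h^0(E_\lambda)=M$, and Fact~\ref{fact:chow} applies.
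\end{proof}

\subsection{Remaining cases}

Theorems~\ref{thm:main} and~\ref{thm:parity} do not give a full classification to replace Conjecture~\ref{conj}. We leave two questions open.

\begin{question}
If there is a tiling pair of size $(\alpha,\beta)$ with $\alpha\ge3$, must $\beta$ be a power of two?
\end{question}

\begin{question}
Does Conjecture~\ref{conj} hold under the additional hypothesis $n-k_2\ge2$?
\end{question}

\end{document}
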